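\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\PP{\mathbb{P}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\meas}{meas}

\begin{document}
\title{On the $\Lambda(p)$ problem for primes in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Bourgain, a random set of $H^{2/q}$ integers in an interval of length $H$ is a $\Lambda(q)$ set, and this size is the largest possible. We show that blocks of consecutive primes behave in the same way. For any real $q>4$ and any $1\le H\le X$, almost all $x\in(X,2X]$ satisfy
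$$\Big\|\sum_{x<p\le x+H}a_pe(p\alpha)\Big\|_{L^q[0,1]}\ll\Big(1+\frac{H^{1/2-1/q}}{(\log X)^{1/2}}\Big)\Big(\sum_{x<p\le x+H}|a_p|^2\Big)^{1/2}$$
for all complex coefficients $a_p$. The bound is sharp, and it includes the critical length $H=(\log X)^{q/(q-2)}$, which had been reached only for even $q$ and bounded coefficients. The result extends to sifted sets of dimension $\kappa\le1$ in the range $q>2+2\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

Write $e(\alpha)=e^{2\pi i\alpha}$ and $\T=\R/\Z$. For a finitely supported $a:\Z\to\C$, a finite set $S\subset\Z$ and a real number $q>2$, let
\[
F_a(\alpha)=\sum_h a(h)e(h\alpha),\qquad
K_q(S)=\sup\big\{\|F_a\|_{L^q(\T)}\,:\,\operatorname{supp}a\subset S,\ \|a\|_2\le1\big\}.
\]
Thus $K_q(S)$ is the $\Lambda(q)$ constant of $S$ (we keep the letter $p$ for primes). If $S$ lies in an interval of $H$ integers, then Parseval's identity and the contribution of $|\alpha|\le 1/(10H)$ give
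\begin{align}\label{eq:lower}
\|F_{\1_S}\|_q\gg |S|^{1/2}+|S|H^{-1/q},\qquad\text{so}\qquad K_q(S)\gg 1+|S|^{1/2}H^{-1/q}\quad(S\neq\emptyset).
\end{align}
In particular, $K_q(S)\ll1$ forces $|S|\ll H^{2/q}$.

Rudin~\cite{Rudin} constructed sets of this extremal size when $q$ is an even integer, in which case $\|F_a\|_q^q$ counts solutions of a linear equation. For other $q$ there is no such interpretation, and the resulting $\Lambda(p)$ problem stood until Bourgain~\cite{BourgainActa} proved that random sets are extremal for every $q>2$; see also Talagrand~\cite{Talagrand}.

Let $\PP$ be the set of primes. In Cram\'er's model, the primes in a typical interval $(x,x+H]$ with $x\asymp X$ form a random set of density $1/\log X$. Bourgain's theorem therefore suggests that \eqref{eq:lower} is sharp for them, which we formulate as follows.

\begin{conjecture}[Restriction to the primes in short intervals]\label{conj:main}
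Fix $q>2$, and let $1\le H\le X$. For all but $o(X)$ integers $x\in(X,2X]$,
\begin{align}\label{eq:conj}
K_q\big(\PP\cap(x,x+H]\big)\ \ll\ 1+\frac{H^{1/2-1/q}}{(\log X)^{1/2}}.
\end{align}
\end{conjecture}

The two terms balance at the critical length $H=(\log X)^{q/(q-2)}$. We prove the conjecture in full for every real $q>4$, and outside a polylogarithmic range of $H$ for the other exponents.

\begin{theorem}[Sharp restriction in almost all intervals]\label{thm:primes}
Fix $q>2$, $A\ge1$ and $\eps>0$, and let $1\le H\le X$. In each of the following cases, \eqref{eq:conj} holds for all but $O(X(\log X)^{-A})$ integers $x\in(X,2X]$.
\begin{enumerate}
\item[(i)] $q>4$.
\item[(ii)] $2<q\le4$, and either $H\le(\log X)^{2-\eps}$ or $H\ge(\log X)^{(q+2)/(q-2)+\eps}$.
\end{enumerate}
\end{theorem}

The exceptional set does not depend on the coefficients, and (i) loses no unbounded factor at the critical length.

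\begin{remark}
We do not prove Conjecture~\ref{conj:main} for $2<q\le4$ and the lengths omitted in (ii), which include the critical one. Our method needs a sieve bound for tuples with about as many members as there are primes in the interval. For $q\le4$ this is at least $\log X$, and the sieve bound is then trivial.
\end{remark}

For the primes up to $X$, the sharp estimate is due to Bourgain~\cite{BourgainSquares}, with other proofs by Green~\cite{Green} and by Green and Tao~\cite{GT}, the latter building on Ramar\'e and Ruzsa~\cite{RR}. In an interval of length $H$ these arguments sieve only by primes up to a power of $H$. They lead to \eqref{eq:conj} with $\log H$ in place of $\log X$, which has the right order only if $\log H\gg\log X$.

Lichtman and Ter\"av\"ainen~\cite[Proposition 2.7]{LT} reached the critical length by averaging over $x$. For integers $k\ge2$, coefficients $|g(n)|\le1$ and $H\ge(\log X)^{k/(k-1)}$, they showed that
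\[
\int_0^X\int_0^1\Big|\sum_{x\le n\le x+H}g(n)\Lambda(n)e(n\alpha)\Big|^{2k}\dd\alpha\dd x\ \ll\ XH^{2k-1},
\]
where $\Lambda$ is the von Mangoldt function. Their proof expands the power, so it needs an even exponent. Interpolation between even exponents is wasteful: for $q=5$ and $H=(\log X)^{5/3}$ it loses a factor $(\log X)^{1/6}$ in the fifth moment.

At the critical length, Theorem~\ref{thm:primes} shows that extremal $\Lambda(q)$ sets occur among the primes without any elements being discarded.

\begin{corollary}\label{cor:extremal}
Fix a real $q>4$, and let $H=\lceil(\log X)^{q/(q-2)}\rceil$. For a positive proportion of the integers $x\in(X,2X]$, the set $S=\PP\cap(x,x+H]$ satisfies $|S|\asymp H^{2/q}$ and $K_q(S)\ll1$.
\end{corollary}

Our second application is to the Hardy--Littlewood majorant property. This fails for general sets when $q$ is not even (see~\cite{GR,MS}), but Green~\cite{Green} proved it for the primes up to $X$.

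\begin{corollary}\label{cor:majorant}
Let $q,A,H$ be as in Theorem~\ref{thm:primes}, and let $0<\delta\le1$. Apart from $O(X(\log X)^{-A})$ exceptions, every integer $x\in(X,2X]$ for which $(x,x+H]$ contains at least $\delta H/\log X$ primes satisfies
\[
\sup_{|a_p|\le1}\Big\|\sum_{x<p\le x+H}a_pe(p\alpha)\Big\|_q\ \ll\ \delta^{-1/2}\Big\|\sum_{x<p\le x+H}e(p\alpha)\Big\|_q.
\]
If $H\le(\log X)^{q/(q-2)}$, the condition on the number of primes and the factor $\delta^{-1/2}$ can both be dropped.
\end{corollary}

\subsection{Other sifted sets}

Say that a set $\mathcal P$ of primes has \emph{dimension} $\kappa\in(0,1]$ if
\begin{align}\label{eq:dim}
\sum_{p\le z,\ p\in\mathcal P}\frac1p=\kappa\log\log z+O(1)\qquad(z\ge3).
\end{align}
With $[H]=\{1,\ldots,H\}$, put
\[
S(x,H)=\big\{h\in[H]\,:\,p\nmid x+h\text{ for all }p\in\mathcal P\text{ with }p\le\sqrt X\big\}.
\]

\begin{theorem}[Sharp restriction for sifted sets]\label{thm:sifted}
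Fix $q>2$, $A\ge1$, $\eps>0$ and a set $\mathcal P$ of dimension $\kappa$. Let $1\le H\le X$, and suppose that one of the following holds.
\begin{enumerate}
\item[(i)] $q>2+2\kappa$.
\item[(ii)] $q\le2+2\kappa$, and either $H\le(\log X)^{1+\kappa-\eps}$ or $H\ge(\log X)^{\kappa(q+2)/(q-2)+\eps}$.
\end{enumerate}
Then, for all but $O(X(\log X)^{-A})$ integers $x\in(X,2X]$,
\[
K_q(S(x,H))\ \ll\ 1+\frac{H^{1/2-1/q}}{(\log X)^{\kappa/2}}.
\]
\end{theorem}

When $\mathcal P=\PP$ we have $\kappa=1$ and $\PP\cap(x,x+H]\subset x+S(x,H)$, so Theorem~\ref{thm:sifted} contains Theorem~\ref{thm:primes}. Sets of small dimension cover the whole range $q>2$ of Bourgain's theorem.

\begin{corollary}\label{cor:allq}
Fix $q>2$ and $k\ge3$ with $\kappa:=1/\varphi(k)<(q-2)/2$. Let $\mathcal A_k$ be the set of positive integers with no prime factor $p\equiv1\pmod k$, and let $H=\lceil(\log X)^{\kappa q/(q-2)}\rceil$. For a positive proportion of the integers $x\in(X,2X]$, the set $S=\mathcal A_k\cap(x,x+H]$ satisfies $|S|\asymp H^{2/q}$ and $K_q(S)\ll1$.
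\end{corollary}

These examples are arithmetic but not explicit, as the proof does not identify a suitable $x$.

\subsection{Outline of the proof}

Consider the primes at the critical length. Then $S=S(x,H)$ has about $N=H/\log X\asymp H^{2/q}$ elements, and $q>4$ means that $N$ is smaller than $\log X$ by a power. We establish two properties of $S$ for almost all $x$.

\begin{enumerate}
\item[(I)] A large sieve inequality, which controls $F_a$ where $|F_a|>N^{1/3}\|a\|_2$.
\item[(II)] For every $\Phi$ in a prescribed family of $H^{O(m)}$ functions, there is a set $E$ of $O(m)$ elements such that
\[
\sum_{h\in S\setminus E}|\widehat\Phi(h)|^2\ \le\ H^{\eta}\,\frac{m}{\log X}\,\|\Phi\|_2^2,
\]
where $\eta>0$ is as small as we wish.
\end{enumerate}

For (I) we treat the small primes with an inequality of Ramar\'e and Ruzsa~\cite{RR}, and the large primes with a sieve majorant. Such majorants were used for large values in almost all short intervals by Matom\"aki, Radziwi\l\l{} and Tao~\cite{MRT}. We estimate the exponential sum of ours by averaging even moments over $x$, as is done for the primes in~\cite{LT}.

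Property (II) comes from a sieve bound for tuples of unbounded length. For a random set it would hold without the factor $m$, which is the loss per coordinate in that bound.

Section~\ref{sec:fourier} shows that this loss is affordable. If $F$ is a normalised exponential sum over $s$ elements of $S$, then the set where $|F|>V$ is essentially determined by a sample of about $s/V^2$ of them. This is Maurey's empirical method~\cite{Pisier}, and the sample plays the part of a fingerprint in the container method~\cite{BMS,ST}. Applying (II) with $m\approx s/V^2$ beats Chebyshev's inequality by a power of $V$, provided that $q>4$. To pass to general coefficients, we group them into blocks of dyadic size and bound $K_q(S)$ in terms of a smaller power of itself, two devices from Bourgain's proof~\cite{BourgainActa}.

\subsection{Notation}

We take $X$ and $H$ to be integers, with $X$ large, and write $L=\log X$. Implied constants may depend on $\mathcal P$ and on the fixed parameters $q,\eps,\eta,A,B$. We put $\widehat\Phi(h)=\int_\T\Phi(\alpha)e(-h\alpha)\dd\alpha$ and $\langle F,\Phi\rangle=\int_\T F\overline\Phi$, and $q'$ is the exponent conjugate to $q$. For a finite set $\mathcal Q$ of primes, $\mathcal D(\mathcal Q)$ is the set of squarefree positive integers with all prime factors in $\mathcal Q$.

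\section{Auxiliary results}\label{sec:aux}

Throughout this section $A,B\ge1$ and $\eta>0$ are fixed, and
\[
L^\kappa\le H\le L^B,\qquad N=H/L^\kappa,\qquad S_x=S(x,H).
\]
The integer $x$ is drawn uniformly from an arbitrary interval of $X$ consecutive integers, and $\Pr$ and $\mathbb E$ refer to this choice.

We use both standard forms of the large sieve~\cite[Chapter 7]{IK}. First, if $a$ is supported on $[H]$ and the points $\xi_j\in\T$ are $1/H$-separated, then
\begin{align}\label{eq:LS}
\sum_j|F_a(\xi_j)|^2\le2H\|a\|_2^2.
\end{align}
Second, if $m<p$ residue classes are removed modulo each $p\in\mathcal Q$, then for any $Y\ge1$ at most $(X+Y^2)/G_m(\mathcal Q,Y)$ out of $X$ consecutive integers remain, where
\[
G_m(\mathcal Q,Y)=\sum_{d\le Y,\ d\in\mathcal D(\mathcal Q)}\ \prod_{p\mid d}\frac m{p-m}.
\]

\subsection{Sieving long tuples}

The aim of this subsection is Proposition~\ref{prop:test}, the precise form of (II). The sieve bound behind it is of a standard type, but uniformity in the length of the tuple is essential, so we include the proof.

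\begin{lemma}\label{lem:G}
Let $m\ge1$ be an integer, and let $\mathcal Q$ be a set of primes in $(m,Y^{1/(4m)}]$. Then
\[
G_m(\mathcal Q,Y)\ge\frac12\exp\Big(m\sum_{p\in\mathcal Q}\frac1p\Big).
\]
\end{lemma}

\begin{proof}
Form a random $d\in\mathcal D(\mathcal Q)$ by including each $p\in\mathcal Q$ independently with probability $m/p$. Since $\sum_{p\le z}(\log p)/p\le2\log z$, the mean of $\log d$ is at most $\frac12\log Y$. Hence $d\le Y$ with probability at least $1/2$. This probability equals $G_m(\mathcal Q,Y)\prod_{p\in\mathcal Q}(1-m/p)$, and $1-m/p\le e^{-m/p}$.
\end{proof}

\begin{lemma}\label{lem:tuple}
There is a constant $C_1$ such that every $T\subset[H]$ with $|T|=m\ge1$ satisfies
\[
\Pr(T\subset S_x)\le\Big(C_1\Big(\frac{m\log L}{L}\Big)^{\kappa}\Big)^m.
\]
\end{lemma}

\begin{proof}
Let $w=L^B$ and $z=X^{1/(8m)}$. If $z\le w$, then $m\log L/L\ge1/(8B)$ and the claim is trivial. Otherwise let $\mathcal Q=\mathcal P\cap(w,z]$. Each $p\in\mathcal Q$ exceeds $H$, so $T\subset S_x$ forces $x$ to avoid $m$ distinct classes modulo $p$. By the large sieve with $Y=\sqrt X$ and Lemma~\ref{lem:G}, the probability is at most $4\exp(-m\sum_{p\in\mathcal Q}1/p)$. Finally, \eqref{eq:dim} gives
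\[
\exp\Big(-\sum_{p\in\mathcal Q}\frac1p\Big)\ll\Big(\frac{\log w}{\log z}\Big)^\kappa\ll\Big(\frac{m\log L}L\Big)^\kappa.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:test}
For each integer $m\ge1$, let $\mathcal F_m\subset L^2(\T)$ be a family of at most $H^{10m}$ functions, not depending on $x$. There is a constant $C_2$, independent of these families, such that the following holds with probability $1-O(L^{-A})$. For every $m$ and every $\Phi\in\mathcal F_m$, there is $E\subset S_x$ with $|E|\le C_2m$ and
\[
\sum_{h\in S_x\setminus E}|\widehat\Phi(h)|^2\le H^\eta\Big(\frac mL\Big)^\kappa\|\Phi\|_2^2.
\]
\end{proposition}

\begin{proof}
We may assume that every $\Phi$ has $\|\Phi\|_2=1$. Let $C_2$ be a large integer. Given $m$ and $\Phi\in\mathcal F_m$, put $t=C_2m$ and $\sigma=H^{\eta/2}(m/L)^\kappa$. For integers $t\le u\le H$, define
\[
\mathcal C_u=\{h\in[H]:|\widehat\Phi(h)|^2>\sigma/u\}.
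\]
By Parseval's identity $|\mathcal C_u|\le u/\sigma$, so $\mathcal C_u$ has at most $(eu/(\sigma t))^t$ subsets of size $t$. If $|S_x\cap\mathcal C_u|\ge u$, then at least $\binom ut\ge(u/t)^t$ of them lie in $S_x$. By Markov's inequality and Lemma~\ref{lem:tuple},
\[
\Pr(|S_x\cap\mathcal C_u|\ge u)\le\Big(\frac{eC_1}{\sigma}\Big(\frac{t\log L}L\Big)^\kappa\Big)^t=\Big(\frac{eC_1(C_2\log L)^\kappa}{H^{\eta/2}}\Big)^t\le H^{-\eta t/4}.
\]
The probability that this happens for some $m$, $\Phi$ and $u$ is therefore at most
\[
\sum_{m\ge1}H^{10m+1-\eta C_2m/4}\ll L^{-A},
\]
once $C_2$ is large enough.

Suppose that none of these events occurs. Given $m$ and $\Phi$, list $S_x$ in decreasing order of $|\widehat\Phi(h)|$, and let $E$ consist of the first $t$ elements (all of them if there are fewer). For $u>t$, the $u$th element has $|\widehat\Phi(h)|^2\le\sigma/u$, since $|S_x\cap\mathcal C_u|<u$. The sum over $S_x\setminus E$ is thus at most $\sigma\log H\le H^\eta(m/L)^\kappa$.
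\end{proof}

\subsection{A large sieve inequality in almost all intervals}

We now turn to (I). Put $y=L^{\kappa/5}$ and
\[
R_x=\{h\in[H]:p\nmid x+h\text{ for all }p\in\mathcal P\text{ with }p\le y\},
\]
so that $S_x\subset R_x$. The first lemma is a variant of an inequality of Ramar\'e and Ruzsa~\cite{RR}; see also~\cite{Ramare}. It holds for every $x$.

\begin{lemma}\label{lem:small}
If $\xi_1,\ldots,\xi_J\in\T$ are $1/H$-separated and $a$ is supported on $R_x$, then
\[
\sum_{j\le J}|F_a(\xi_j)|^2\ll\frac{H\log(2J)}{(\log L)^\kappa}\|a\|_2^2.
\]
\end{lemma}

\begin{proof}
Distinct fractions in $\T$ with denominators at most $y^2$ are at distance at least $y^{-4}\ge2/H$. So for each pair $i\neq j$, at most one of them is at distance less than $1/H$ from $\xi_i-\xi_j$. If there is one, it is nonzero, and we mark a prime factor of its reduced denominator. At most $J^2$ primes are marked. Let $\mathcal Q$ be the set of unmarked primes in $\mathcal P\cap[2,y^{1/4}]$. By construction, the points
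\[
\xi_j+\frac bd\qquad\big(j\le J,\ \ d\le y,\ \ d\in\mathcal D(\mathcal Q),\ \ b\in(\Z/d\Z)^\times\big)
\]
are $1/H$-separated.

For such $d$ and $h\in R_x$, the Ramanujan sum $\sum_be(b(x+h)/d)$ equals $\mu(d)$. Hence $\mu(d)F_a(\xi)=\sum_be(bx/d)F_a(\xi+b/d)$, and by Cauchy--Schwarz
\[
\frac{|F_a(\xi)|^2}{\varphi(d)}\le\sum_{b\in(\Z/d\Z)^\times}|F_a(\xi+b/d)|^2.
\]
Summing over $\xi=\xi_j$ and $d$, and using \eqref{eq:LS}, we get $G_1(\mathcal Q,y)\sum_j|F_a(\xi_j)|^2\le2H\|a\|_2^2$. The reciprocals of the marked primes sum to at most $\log\log(3J)+O(1)$. So Lemma~\ref{lem:G} and \eqref{eq:dim} give $G_1(\mathcal Q,y)\gg(\log L)^\kappa/\log(2J)$.
\end{proof}

For the large primes we use smoothly truncated divisor sums, as in~\cite[Appendix D]{GTlinear}.

\begin{lemma}\label{lem:majorant}
There are a function $\nu:\Z\to[0,\infty)$ and a number $0\le\rho\ll(\log L/L)^\kappa$ with the following properties. We have $\nu(x+h)=1$ whenever $h\in S_x$, and with probability $1-O(L^{-A})$ the sum
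\[
\Delta_x(\alpha)=\sum_{h\in R_x}(\nu(x+h)-\rho)e(h\alpha)
\]
satisfies $\|\Delta_x\|_\infty\le N^{1/2}H^\eta$.
\end{lemma}

\begin{proof}
Let $k$ be a large fixed integer, and let $B'$ be large in terms of $k$ and $B$. Set $D=X^{1/(10k)}$, $w=L^{B'}$ and $\mathcal Q=\mathcal P\cap(w,D]$. Fix a smooth $\chi:\R\to[0,1]$ supported on $[-1,1]$ with $\chi(0)=1$, and define
\[
\nu(n)=\Big(\sum_{d\mid n,\ d\in\mathcal D(\mathcal Q)}\mu(d)\chi\Big(\frac{\log d}{\log D}\Big)\Big)^2.
\]
Then $\nu(x+h)=1$ for $h\in S_x$. The function $\nu$ is periodic. Write $\mathbf M$ for the mean over a period, and put $\rho=\mathbf M\nu$ and $\rho_0=(\log L/L)^\kappa$.

We first show that
\begin{align}\label{eq:numoment}
\mathbf M\nu^j\ll\rho_0\qquad(1\le j\le2k).
\end{align}
Write $\chi(v)=\int_\R\psi(t)e^{-itv}\dd t$ with $\psi$ a Schwartz function. The sum in the definition of $\nu$ equals $\int_\R\psi(t)\prod_{p\mid n,\,p\in\mathcal Q}(1-p^{-it/\log D})\dd t$. By H\"older's inequality,
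\[
\nu(n)^j\ll\int_\R|\psi(t)|\prod_{p\mid n,\ p\in\mathcal Q}\min\Big(2,\frac{|t|\log p}{\log D}\Big)^{2j}\dd t.
\]
By the Chinese remainder theorem, \eqref{eq:dim} and Mertens's estimates, the mean of the product is at most
\[
\exp\Big(-\sum_{p\in\mathcal Q}\frac1p+4^j\sum_{p\le D}\frac1p\min\Big(1,\frac{|t|\log p}{\log D}\Big)\Big)\ll\rho_0(2+|t|)^{O_k(1)}.
\]
This proves \eqref{eq:numoment}, and in particular $\rho\ll\rho_0$.

For $j\le2k$, expand $(\nu(n)-\rho)^j=\sum_{d\mid n}\lambda_j(d)$. Here $\lambda_j$ is supported on $\mathcal D(\mathcal Q)$, and
\[
|\lambda_j(d)|\ll4^{j\omega(d)},\qquad\sum_d|\lambda_j(d)|\ll D^{2j},
\]
where $\omega(d)$ is the number of prime factors of $d$. Let $h_1,\ldots,h_r\in[H]$ be distinct, and let $j_1,\ldots,j_r\ge1$ have sum $2k$. As $w>H$, the conditions $d_i\mid n+h_i$ with $d_i\in\mathcal D(\mathcal Q)$ are compatible exactly when the $d_i$ are pairwise coprime, and they then have density $1/(d_1\cdots d_r)$. The sum of $\prod_i|\lambda_{j_i}(d_i)|/d_i$ over the remaining tuples is $\ll L^{O_k(1)}\sum_{p>w}p^{-2}$. Consequently
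\begin{align}\label{eq:factor}
\mathbf M\prod_{i\le r}(\nu(n+h_i)-\rho)^{j_i}=\prod_{i\le r}\mathbf M(\nu-\rho)^{j_i}+O\big(L^{O_k(1)}/w\big).
\end{align}
The main term vanishes if some $j_i=1$. Otherwise $r\le k$, and it is $O(\rho_0^r)$ by \eqref{eq:numoment}.

The set $R_x$ depends only on $x$ modulo $W=\prod_{p\le y}p=X^{o(1)}$, and $W$ has no prime factor in $\mathcal Q$. Conditionally on any value of $x\bmod W$, the mean of $\prod_i(\nu(x+h_i)-\rho)^{j_i}$ equals the left side of \eqref{eq:factor} up to $O(WD^{4k}/X)=O(X^{-1/2})$. Expanding the power, we obtain for every $\alpha$
\[
\mathbb E|\Delta_x(\alpha)|^{2k}\ll\sum_{r\le k}(H\rho_0)^r+H^{2k}\big(L^{O_k(1)}/w+X^{-1/2}\big)\ll(N\log L)^k.
\]
Since $\Delta_x^k$ has at most $kH$ frequencies, Cauchy--Schwarz gives $\|\Delta_x\|_\infty^{2k}\le kH\int_\T|\Delta_x|^{2k}$. By Markov's inequality,
\[
\Pr\big(\|\Delta_x\|_\infty>N^{1/2}H^\eta\big)\ll H^{1-2k\eta}(\log L)^k,
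\]
which is $O(L^{-A})$ for $k$ large enough.
\end{proof}

Together the two lemmas control the largest values of $F_a$.

\begin{proposition}\label{prop:large}
Fix $q>2$, and suppose that $H^{2\eta}\le N$. With probability $1-O(L^{-A})$, we have $|S_x|\ll N$, and every $a$ supported on $S_x$ with $\|a\|_2\le1$ satisfies
\[
\int_{|F_a|>N^{1/4}H^\eta}|F_a(\alpha)|^q\dd\alpha\ \ll\ \frac{N^{q/2}}H.
\]
\end{proposition}

\begin{proof}
Suppose that $\|\Delta_x\|_\infty\le N^{1/2}H^\eta$. Let $\xi_1,\ldots,\xi_J$ be $1/H$-separated, and let $Q(h)=\sum_jc_je(h\xi_j)$ with $\sum_j|c_j|^2=1$. By the dual form of Lemma~\ref{lem:small},
\begin{align*}
\sum_{h\in S_x}|Q(h)|^2\le\sum_{h\in R_x}\nu(x+h)|Q(h)|^2&=\rho\sum_{h\in R_x}|Q(h)|^2+\sum_{i,j}c_i\overline{c_j}\Delta_x(\xi_i-\xi_j)\\
&\ll N\log(2J)+JN^{1/2}H^\eta.
\end{align*}
By duality again, every $a$ as in the statement satisfies
\begin{align}\label{eq:shortLS}
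\sum_{j\le J}|F_a(\xi_j)|^2\ll N\log(2J)+JN^{1/2}H^\eta.
\end{align}
Taking $J=1$, $\xi_1=0$ and $a$ constant on $S_x$ shows that $|S_x|\ll N$. In particular $\|F_a\|_\infty\ll N^{1/2}$.

For $V\ge N^{1/4}H^\eta$, apply \eqref{eq:shortLS} to a maximal $1/H$-separated subset of $\{|F_a|>V\}$, if this set is nonempty. The left side is at least $JV^2$, which absorbs the last term. So $J/\log(2J)\ll N/V^2$, and
\[
\meas\{|F_a|>V\}\le\frac{2J}H\ll\frac1H\Big(\frac N{V^2}\Big)^{(q+2)/4}.
\]
Multiplying by $V^q$ and summing over dyadic $V\ll N^{1/2}$ finishes the proof.
\end{proof}

\section{A Fourier-analytic criterion}\label{sec:fourier}

This section contains no arithmetic. We show that the conclusions of Propositions~\ref{prop:test} and~\ref{prop:large} force a set of the critical size to have bounded $\Lambda(q)$ constant.

Fix $\kappa\in(0,1]$ and $q>2+2\kappa$. Let $H$ be large, let $H^{2/q}\le N\le2H^{2/q}$, and put
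\begin{align}\label{eq:params}
\theta=\frac q2-1-\kappa>0,\qquad\eta=\frac{\min(1,\theta)}{6q^2},\qquad U=H^\eta.
\end{align}
Then
\begin{align}\label{eq:sizes}
N^{1+\kappa}/H\ll N^{-\theta},\qquad H^{q\eta}\le N^{\min(1,\theta)/12}.
\end{align}

We shall replace $|z|^q$ by the truncation
\[
\Gamma(z)=|z|^q\big(1+|z|^2/U^2\big)^{1-q/2}\qquad(z\in\C).
\]
As a function on $\R^2$ it is $C^2$, and its second derivatives are $O(\min(|z|,U)^{q-2})$, as one sees by scaling to $U=1$. Let $\Psi:\C\to\C$ be its gradient. Then $\Psi(0)=0$, and for all $z,z'\in\C$,
\begin{align}
|\Psi(z')-\Psi(z)|&\ll|z'-z|\min(|z|+|z'|,U)^{q-2},\label{eq:lip}\\
\Gamma(z')-\Gamma(z)&=\operatorname{Re}\big((z'-z)\overline{\Psi(z)}\big)+O\big(|z'-z|^2(|z|+|z'|)^{q-2}\big).\label{eq:taylor}
\end{align}

Let $\mathcal T_m$ be the set of all $F_a$ with $a:[H]\to\{0,1/H,2/H,\ldots,1\}$ supported on at most $m$ points. Let $\mathcal F_m$ consist of the functions of the following two kinds:
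\begin{enumerate}
\item[(a)] $\dfrac G{|G|}\1_{|G|>V/2}$, where $G(\alpha)=\dfrac{\sqrt s}m\sum_{i\le m}e(h_i\alpha)$ and $h_1,\ldots,h_m,s,V\in[H]$;
\item[(b)] $\Psi(P)-\Psi(P')$, where $P,P'\in\mathcal T_m$.
\end{enumerate}
There are at most $H^{m+2}+(H^2+1)^{2m}\le H^{10m}$ of them.

\begin{definition}
Let $S\subset[H]$ and $C\ge1$. Hypothesis $\mathsf H_1(C)$ holds for $S$ if $|S|\le CN$ and
\[
\int_{|F_a|>N^{1/3}}|F_a(\alpha)|^q\dd\alpha\le C
\]
for every $a$ supported on $S$ with $\|a\|_2\le1$.

Hypothesis $\mathsf H_2(C)$ holds for $S$ if, for every $m\ge1$ and $\Phi\in\mathcal F_m$, there is $E\subset S$ with $|E|\le Cm$ and
\[
\sum_{h\in S\setminus E}|\widehat\Phi(h)|^2\le m^\kappa NH^{\eta-1}\|\Phi\|_2^2.
\]
\end{definition}

\begin{proposition}\label{prop:criterion}
If $\mathsf H_1(C)$ and $\mathsf H_2(C)$ hold for $S\subset[H]$, then $K_q(S)\ll_{q,\kappa,C}1$.
\end{proposition}

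For the rest of the section, $S$ is a nonempty set satisfying both hypotheses, and implied constants depend only on $q,\kappa,C$. Write $K=K_q(S)$, so that $1\le K<\infty$.

We use $\mathsf H_2$ in the following form. Let $a$ be supported on $S$, and let $\Phi\in\mathcal F_m$. Split $a=a\1_E+a\1_{S\setminus E}$, and apply H\"older's inequality to the first part and Cauchy--Schwarz to the second. This gives
\begin{align}\label{eq:pairing}
|\langle F_a,\Phi\rangle|\ \ll\ Km^{1/2}\|a\|_\infty\|\Phi\|_{q'}+\big(m^\kappa NH^{\eta-1}\big)^{1/2}\|a\|_2\|\Phi\|_2.
\end{align}

We begin with coefficients that are constant on their support.

\begin{lemma}\label{lem:flat}
Let $c=\min(1/2,\theta/4)$ and $\tau=c/(2q)$. Let $T\subset S$ have $s\ge1$ elements, and let $F=s^{-1/2}F_{\1_T}$. Then
\begin{align}\label{eq:tail}
\meas\{|F|>V\}\ll K^qV^{-q-c}\qquad(1\le V\le N^{1/3}),
\end{align}
and $\|F\|_q\ll K^{1-\tau}$.
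\end{lemma}

\begin{proof}
In \eqref{eq:tail} we may assume that $V$ is an integer, and that $V\le\sqrt s$ since $|F|\le\sqrt s$. Put
\[
m=\lceil sV^{\eta-2}\rceil\le2sV^{\eta-2}.
\]
Choose $h_1,\ldots,h_m\in T$ independently and uniformly, and define $G$ as in (a). For each $\alpha$, the mean of $G(\alpha)$ is $F(\alpha)$. By Hoeffding's inequality for the real and imaginary parts, $|G(\alpha)-F(\alpha)|>V/4$ with probability at most $4\exp(-mV^2/(64s))\le4\exp(-V^\eta/64)$. By Fubini's theorem we can therefore fix $h_1,\ldots,h_m$ so that
\[
\mathcal B=\{|G-F|>V/4\}\quad\text{has}\quad\meas\mathcal B\ll V^{-2q}.
\]

Let $\Omega=\{|G|>V/2\}$ and $\Phi=(G/|G|)\1_\Omega\in\mathcal F_m$. Since $\Omega\subset\{|F|>V/4\}\cup\mathcal B$ and $\|F\|_q\le K$, we have
\begin{align}\label{eq:Omega}
\meas\Omega\ll K^qV^{-q}.
\end{align}
On the other hand, $\{|F|>V\}\subset\Omega\cup\mathcal B$, and $\operatorname{Re}(F\overline\Phi)\ge V/4$ on $\Omega\setminus\mathcal B$. Moreover $\int_{\mathcal B}|F|\le(\meas\mathcal B)^{1/2}\ll V^{-q}$. Hence
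\[
\meas\{|F|>V\}\ll V^{-1}|\langle F,\Phi\rangle|+V^{-q-1}.
\]

As $s\ll N$ and $V\le H$, \eqref{eq:sizes} gives $m^\kappa NH^{\eta-1}\ll N^{-\theta}V^{-2\kappa}H^{2\eta}$. So \eqref{eq:pairing} and \eqref{eq:Omega} yield
\begin{align*}
V^{-1}|\langle F,\Phi\rangle|&\ll KV^{\eta/2-2}(K/V)^{q-1}+N^{-\theta/2}V^{-1-\kappa}H^\eta(K/V)^{q/2}\\
&\le K^qV^{-q}\big(V^{\eta/2-1}+V^\theta N^{-\theta/2}H^\eta\big).
\end{align*}
For $V\le N^{1/3}$, we have $V^\theta N^{-\theta/2}H^\eta\le N^{-\theta/12}\le V^{-\theta/4}$ by \eqref{eq:sizes}. This proves \eqref{eq:tail}.

Finally, the region $|F|\le K^{1/2}$ contributes at most $K^{q/2}$ to $\int_\T|F|^q$. The region $K^{1/2}<|F|\le N^{1/3}$ contributes $O(K^{q-c/2})$ by \eqref{eq:tail}, and the rest contributes $O(1)$ by $\mathsf H_1$. Thus $\|F\|_q^q\ll K^{q-c/2}$.
\end{proof}

The triangle inequality would now bound $K$ by a power of $\log H$. To avoid this loss, we show that blocks of coefficients of very different sizes interact weakly.

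\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
\emph{Step 1: reduction to blocks.} Split an extremal coefficient sequence into the positive and negative parts of its real and imaginary parts, and rescale. This gives $a\ge0$ supported on $S$ with $\|a\|_2\le1/4$ and $\|F_a\|_q\ge K/16$. List $S$ as $h_1,h_2,\ldots$ in decreasing order of $a$. For $0\le j\le\ell:=\lfloor\log_2|S|\rfloor$, let
\[
I_j=\{h_r:2^j\le r<2^{j+1}\},\qquad b_j=\lceil Ha(h_{2^j})\rceil/H,\qquad\beta_j=2^{j/2}b_j.
\]
By monotonicity $\sum_j2^ja(h_{2^j})^2\le3\|a\|_2^2$, and so
\begin{align}\label{eq:beta}
\sum_j\beta_j^2\le\frac38+\frac4H\le1.
\end{align}
The sequence $a$ lies in the box $\prod_j[0,b_j]^{I_j}$, on which the convex function $a\mapsto\|F_a\|_q$ is maximised at a vertex. Hence there are sets $T_j\subset I_j$ such that
\[
F=\sum_{j=0}^\ell f_j,\qquad f_j=b_jF_{\1_{T_j}},
\]
satisfies $\|F\|_q\ge K/16$. Write $P_j=f_0+\cdots+f_j$ and $P_{-1}=0$. Then $P_j\in\mathcal T_{2^{j+1}}$. By \eqref{eq:beta} and Lemma~\ref{lem:flat},
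\begin{align}\label{eq:norms}
\|F\|_2\le1,\qquad\|P_j\|_q\le K,\qquad\|f_j\|_2\le\beta_j,\qquad\|f_j\|_q\ll K^{1-\tau}\beta_j.
\end{align}

\emph{Step 2: values above $U$.} If $|F(\alpha)|>V$, then $|f_j(\alpha)|>\|f_j\|_2V/(\ell+1)$ for some $j$. For $U\le V\le N^{1/3}$, \eqref{eq:tail} therefore gives
\[
\meas\{|F|>V\}\ll(\log H)^{q+2}K^qV^{-q-c}.
\]
Summing dyadically, and using $\mathsf H_1$ above $N^{1/3}$, we get
\begin{align}\label{eq:above}
\int_{|F|>U}|F|^q\ll(\log H)^{q+2}U^{-c}K^q+1.
\end{align}

\emph{Step 3: values below $U$.} For $|z|\le U$ we have $|z|^q\ll\Gamma(z)$. Apply \eqref{eq:taylor} with $z=P_{j-1}$ and $z'=P_j$, sum over $j$, and integrate. By H\"older's inequality, \eqref{eq:beta} and \eqref{eq:norms}, the error terms contribute $\ll\sum_j\|f_j\|_q^2K^{q-2}\ll K^{q-2\tau}$. In the main terms, write
\[
\Psi(P_{j-1})=\sum_{0\le i<j}\Phi_i,\qquad\Phi_i=\Psi(P_i)-\Psi(P_{i-1})\in\mathcal F_{2^{i+1}}.
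\]
We obtain
\begin{align}\label{eq:below}
\int_{|F|\le U}|F|^q\ll\int_\T\Gamma(F)\ll K^{q-2\tau}+\sum_{0\le i<j\le\ell}|\langle f_j,\Phi_i\rangle|.
\end{align}

By \eqref{eq:lip}, \eqref{eq:norms} and H\"older's inequality with $1/q'=1/q+(q-2)/q$,
\[
\|\Phi_i\|_{q'}\ll\|f_i\|_qK^{q-2}\ll K^{q-1-\tau}\beta_i,\qquad\|\Phi_i\|_2\ll U^{q-2}\beta_i.
\]
Now apply \eqref{eq:pairing} with $m=2^{i+1}\ll N$. The coefficients of $f_j$ are at most $2^{-j/2}\beta_j$, so by \eqref{eq:sizes}
\begin{align*}
|\langle f_j,\Phi_i\rangle|&\ll\big(2^{(i-j)/2}K^{q-\tau}+N^{-\theta/2}H^{\eta/2}U^{q-2}\big)\beta_i\beta_j\\
&\ll\big(2^{(i-j)/2}K^{q-\tau}+N^{-\theta/4}\big)(\beta_i^2+\beta_j^2).
\end{align*}
By \eqref{eq:beta}, the sum in \eqref{eq:below} is $\ll K^{q-\tau}+N^{-\theta/4}\log H\ll K^{q-\tau}$.

\emph{Step 4: conclusion.} Adding \eqref{eq:above} and \eqref{eq:below} gives
\[
K^q\ll\|F\|_q^q\ll(\log H)^{q+2}H^{-c\eta}K^q+K^{q-\tau}.
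\]
For large $H$ the first term on the right can be absorbed on the left, and $K\ll1$ follows.
\end{proof}

\section{Proofs of the main theorems}

Theorem~\ref{thm:primes} is contained in Theorem~\ref{thm:sifted}, so it remains to prove the latter and the corollaries. We first treat a single length $H_0$, and then pass to longer intervals with the following well-known orthogonality estimate.

\begin{lemma}\label{lem:union}
Let $H_0\ge1$ be an integer, let $r_1,\ldots,r_M$ be distinct integers, and let $S_i\subset r_iH_0+[H_0]$. Then
\[
K_q(S_1\cup\cdots\cup S_M)\ll M^{1/2-1/q}\max_iK_q(S_i).
\]
\end{lemma}

\begin{proof}
Modulating a de la Vall\'ee Poussin kernel, choose $\psi_i$ with $\|\psi_i\|_1\ll1$ and $\widehat\psi_i=1$ on $r_iH_0+[H_0]$, such that the supports of the $\widehat\psi_i$ have bounded overlap. The map $(g_i)\mapsto\sum_i\psi_i*g_i$ has norm $O(1)$ from $\ell^2(L^2)$ to $L^2$ and from $\ell^1(L^\infty)$ to $L^\infty$. By interpolation, the same holds from $\ell^{q'}(L^q)$ to $L^q$. If $g_i$ has its frequencies in $S_i$, then $\psi_i*g_i=g_i$, and so
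\[
\Big\|\sum_ig_i\Big\|_q\ll\Big(\sum_i\|g_i\|_q^{q'}\Big)^{1/q'}\le M^{1/2-1/q}\max_iK_q(S_i)\Big(\sum_i\|g_i\|_2^2\Big)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sifted}]
Let
\[
H_0=\begin{cases}\lceil L^{\kappa q/(q-2)}\rceil&\text{if }q>2+2\kappa,\\ \lceil L^{\kappa(q+2)/(q-2)+\eps}\rceil&\text{if }q\le2+2\kappa,\end{cases}\qquad N_0=H_0/L^\kappa.
\]
In both cases $N_0\ge H_0^{2/q}$. We claim that for any fixed $A'\ge1$, and $x$ uniform in any interval of $X$ consecutive integers,
\begin{align}\label{eq:base}
K_q(S(x,H_0))\ll_{A'}N_0^{1/2}H_0^{-1/q}\qquad\text{with probability }1-O(L^{-A'}).
\end{align}

Suppose first that $q>2+2\kappa$. Then $N_0\le2H_0^{2/q}$, so Section~\ref{sec:fourier} applies with $H_0,N_0$ in place of $H,N$. Take $\eta$ from \eqref{eq:params}. By \eqref{eq:sizes}, $H_0^{2\eta}\le N_0$ and $N_0^{1/4}H_0^\eta\le N_0^{1/3}$. Hence Proposition~\ref{prop:large} gives $\mathsf H_1(C)$ for some constant $C$, with the required probability. Since $L^{-\kappa}=N_0/H_0$, Proposition~\ref{prop:test} likewise gives $\mathsf H_2(C)$, after enlarging $C$. Now \eqref{eq:base} follows from Proposition~\ref{prop:criterion}.

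Suppose next that $q\le2+2\kappa$. Choose $\eta>0$ so small that $H_0^\eta\le L^{\eps/4}$. Since $N_0\ge L^{4\kappa/(q-2)+\eps}$, we have $H_0^{2\eta}\le N_0$. For $\|a\|_2\le1$, Parseval's identity gives
\[
\int_{|F_a|\le N_0^{1/4}H_0^\eta}|F_a|^q\le(N_0L^\eps)^{(q-2)/4}\le\frac{N_0^{(q-2)/2}}{L^\kappa}=\frac{N_0^{q/2}}{H_0}.
\]
Proposition~\ref{prop:large} bounds the rest of the integral, and \eqref{eq:base} follows again.

Now let $H_0\le H\le X$ and $M=\lceil H/H_0\rceil$. Then
\[
S(x,H)\subset\bigcup_{0\le r<M}\big(rH_0+S(x+rH_0,H_0)\big).
\]
Call $r$ \emph{bad} if the bound in \eqref{eq:base} fails at $x+rH_0$. By Markov's inequality, all but $O(XL^{-A})$ integers $x\in(X,2X]$ have at most $ML^{A-A'}$ bad indices. For a bad index we use the trivial bound $H_0^{1/2}$. Applying Lemma~\ref{lem:union} to the good and bad indices separately, we find that
\[
K_q(S(x,H))\ll M^{1/2-1/q}\Big(N_0^{1/2}H_0^{-1/q}+L^{(A-A')(1/2-1/q)}H_0^{1/2}\Big).
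\]
For $A'$ large enough the second term in the bracket is at most $1$, and the right side is $\ll H^{1/2-1/q}L^{-\kappa/2}$, as required.

For shorter intervals, note that $K_q(S)$ is nondecreasing in both $S$ and $q$. If $q>2+2\kappa$ and $H<H_0$, then \eqref{eq:base} gives $K_q(S(x,H))\ll1$. Finally, let $q\le2+2\kappa$ and $H\le L^{1+\kappa-\eps}$. Choose $q_1>2+2\kappa$ so close to $2+2\kappa$ that $\kappa q_1/(q_1-2)\ge1+\kappa-\eps$. The case just treated then gives $K_q(S(x,H))\le K_{q_1}(S(x,H))\ll1$ outside an exceptional set of the required size.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:extremal} and~\ref{cor:allq}]
Take $\mathcal A=\mathcal P=\PP$ in the first case. In the second, take $\mathcal A=\mathcal A_k$ and $\mathcal P=\{p:p\equiv1\ (\mathrm{mod}\ k)\}$, which has dimension $1/\varphi(k)$. In both cases $S=\mathcal A\cap(x,x+H]$ is contained in $x+S(x,H)$, and $N=H/L^\kappa\asymp H^{2/q}$.

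By Theorem~\ref{thm:sifted}(i), $K_q(S)\ll1$ for all but $O(XL^{-2})$ values of $x$. For the same $x$ we have $|S|\ll N$, by \eqref{eq:lower}. The number of elements of $\mathcal A$ up to $t$ is asymptotic to a positive multiple of $t/(\log t)^\kappa$, by the prime number theorem or by Landau's theorem~\cite{Landau} respectively. So the mean of $|S|$ over $x\in(X,2X]$ is $\gg N$. The exceptional $x$ contribute only $O(HL^{-2})=o(N)$ to this mean. Hence $|S|\gg N$ for a positive proportion of the others.
\end{proof}

The same argument shows that \eqref{eq:conj} is sharp for a positive proportion of $x$ whenever Theorem~\ref{thm:primes} applies and $H\ge(\log X)^{q/(q-2)}$.

\begin{proof}[Proof of Corollary~\ref{cor:majorant}]
Let $S=\PP\cap(x,x+H]$ satisfy \eqref{eq:conj}, and let $|a|\le\1_S$. Then
\[
\|F_a\|_q\le K_q(S)|S|^{1/2}\ll|S|^{1/2}+(|S|H/L)^{1/2}H^{-1/q}.
\]
The last term is at most $\delta^{-1/2}|S|H^{-1/q}$ if $|S|\ge\delta H/L$, and at most $|S|^{1/2}$ if $H\le L^{q/(q-2)}$. Both assertions now follow from the first inequality in \eqref{eq:lower}.
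\end{proof}

\end{document}
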